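\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\car}{{\mathbf 1}}
\newcommand{\Adm}{{\mathfrak A}}
\newcommand{\FC}{{\mathcal F}C^{\infty}_b}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\adet}{\operatorname{det}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\divergence}{\operatorname{div}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\title[Integration by parts for determinantal processes]{A direct proof
  of integration by parts for determinantal and permanental processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Determinantal point processes, permanental point processes,
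  Janossy densities, integration by parts, quasi-invariance.}

\begin{document}

\begin{abstract}
  Camilier and Decreusefond obtained an integration by parts formula
  for determinantal and permanental processes by differentiating a
  quasi-invariance identity. We show that the formula is the
  divergence theorem, applied once for each possible number of
  atoms. The proof is the same for all $\alpha$-determinantal
  processes, needs weaker hypotheses, and does not use
  quasi-invariance. That property may in fact fail, and we say exactly
  when it holds in a compact window. An inequality between cofactors
  then removes the finite rank condition from the permanental case.
\end{abstract}
\maketitle

\section{Motivations}
Determinantal and permanental point processes (DPPP) describe random
configurations whose atoms repel or attract one another. They go back
to Macchi~\cite{Macchi}. Shirai and Takahashi~\cite{ST} placed them in
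a family indexed by a parameter $\alpha$, where they correspond to
$\alpha=-1$ and $\alpha=1$. A Malliavin calculus for these processes,
on the model of the Poisson calculus of~\cite{AKR}, rests on an
integration by parts formula.

Such a formula is the main theorem of Camilier and Decreusefond
\cite[Theorem~10]{CD}. It concerns the process seen in a compact set,
whose atoms are moved along a vector field. Their proof identifies the
image of the process under a diffeomorphism, computes its
Radon--Nikodym derivative, bounds the time derivative of the resulting
Jacobians and ratio of determinants, and differentiates under the
expectation. Decreusefond, Flint, Privault and Torrisi
\cite[Section~3]{DFPT} corrected a sign and gave the shortest version
of this argument that we know. It still goes through quasi-invariance.
It assumes a positive $C^1$ reference density, and its test functions
vanish when the number of atoms is large. Quasi-invariance is also the
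route taken in \cite{Buf,BDO} for projection kernels on the whole
line, a different problem which we do not consider.

Our aim is to do without this detour. On configurations of $n$ atoms
the process has a density in a Euclidean space, and the formula says
that the integral of a divergence is zero. The whole proof consists of
Lemma~\ref{lem:div} and Theorem~\ref{thm:main} below. It involves no
transformed operator, no Radon--Nikodym derivative and no estimate of
a determinant, and the value of $\alpha$ plays no role in it. The gain
is not only one of length. Quasi-invariance can fail when the density
has zeros (Remark~\ref{rem:qi}), whereas zeros do no harm to the
divergence theorem.

Integrating by parts against Janossy densities is not a new idea. It
is used, with other gradients and for density estimation, by Privault
and Wei~\cite{PW} on the half-line and by Privault and
Torrisi~\cite{PT} on Lipschitz domains. What we add is that it gives
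the theorem of \cite{CD} in full: the compact set may be irregular,
the reference density is only weakly differentiable, the determinant
is only differentiable along a flow, and both may vanish. The printed
statement needs two corrections, namely the sign already changed in
\cite{DFPT} and the tacit condition that the flow preserve the compact
set. Remark~\ref{rem:corr} shows that neither can be avoided. We also
prove that every $C^1$ interaction kernel is admissible, whatever
$\alpha$. For permanents, \cite{CD} asks in addition for a finite
rank.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:qi}
deals with quasi-invariance and is not used afterwards. In
Section~\ref{sec:ibp} we prove the integration by parts formula, and
then turn to superpositions, differentiable kernels and closability.
Statements of \cite{CD} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}
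\subsection{Point processes}
Let $E$ be a domain of $\R^d$, let $m$ be the Lebesgue measure, and
let $\lambda=\rho\,m$ be a Radon measure on $E$. A configuration is a
locally finite subset $\xi$ of $E$, identified with
$\sum_{x\in\xi}\delta_x$, and $|\xi|$ is its cardinality. We fix a
compact set $\Lambda\subset E$ and write $\chi_\Lambda$ for the set of
configurations contained in $\Lambda$. A function on $\chi_\Lambda$ is
viewed as a sequence of symmetric functions of $n$ distinct points,
$n\ge0$. The measure $L_\lambda$ on $\chi_\Lambda$ is defined by
\begin{equation*}
  \int H\dd L_\lambda
  =\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}H\dd\lambda^{\otimes n},
\end{equation*}
and $L_m$ is defined likewise. The Janossy density of a point process
in $\Lambda$ is the density of its law with respect to $L_\lambda$.

\subsection{Determinantal-permanental point processes}
The $\alpha$-determinant of an $n\times n$ matrix $A=(a_{ij})$ is
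\begin{equation*}
  \adet_\alpha A=\sum_{\sigma}\alpha^{n-\nu(\sigma)}
  \prod_{i=1}^n a_{i\sigma(i)},
\end{equation*}
where $\sigma$ runs over the permutations of $\{1,\dots,n\}$ and
$\nu(\sigma)$ counts its cycles. It equals $1$ for $n=0$. From now on,
$\alpha$ belongs to $\Adm=\{-1/s,\ 2/s:\ s=1,2,\dots\}$.

\begin{hyp}\label{hyp:K}
  The integral operator $K$ on $L^2(E,\lambda)$ is bounded,
  self-adjoint, nonnegative and locally of trace class. Its kernel is
  real unless $1/\alpha$ is an integer. If $\alpha<0$, then
  $\|\alpha K\|<1$.
\end{hyp}

This follows from Hypothesis~1 of \cite{CD}. Let $K_\Lambda$ be the
compression of $K$ to $L^2(\Lambda,\lambda)$, and set
\begin{equation*}
  J=(I+\alpha K_\Lambda)^{-1}K_\Lambda,\qquad
  J(\xi)=(J(x,y))_{x,y\in\xi},\qquad D(\xi)=\adet_\alpha J(\xi).
\end{equation*}
As usual, kernels are chosen so that traces are given by integration
on the diagonal, and so that $D\ge0$ everywhere; see the appendix of
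\cite{GY}. The next result serves as the definition of the processes,
as it does in \cite{CD,DFPT}. Here $\Det$ is the Fredholm determinant
and $K[g]=\sqrt g\,K\sqrt g$.

\begin{Theorem}[see \cite{ST,HKPV}]\label{thm:ST}
  Under Hypothesis~\ref{hyp:K}, there is a unique law
  $\mu_{\alpha,K,\lambda}$ on configurations such that, for every
  bounded measurable $f\ge0$ with compact support,
  \begin{equation}\label{eq:laplace}
    \int e^{-\int f\dd\xi}\dd\mu_{\alpha,K,\lambda}(\xi)
    =\Det\bigl(I+\alpha K[1-e^{-f}]\bigr)^{-1/\alpha}.
  \end{equation}
  Its intensity is $K(x,x)\dd\lambda(x)$. The law
  $\mu=\mu_{\alpha,K_\Lambda,\lambda}$ of $\xi\cap\Lambda$ is
  \begin{equation}\label{eq:janossy}
    \mathrm{d}\mu=Z^{-1}D\dd L_\lambda,\qquad
    Z=\Det(I+\alpha K_\Lambda)^{1/\alpha}.
  \end{equation}
\end{Theorem}

Expectations of functions of $\xi$ are taken under $\mu$. Note that
$\E|\xi|=\trace K_\Lambda$ is finite.

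\section{Quasi-invariance}\label{sec:qi}
Let $\phi$ be a diffeomorphism of $E$ with compact support, acting on
configurations atom by atom. We denote image measures by $\phi^*$ and
put $\lambda_\phi=\phi^*\lambda$. For a kernel $T$, let
$T^\phi(x,y)=T(\phi^{-1}x,\phi^{-1}y)$. Set
$q(\xi)=D(\xi)\prod_{x\in\xi}\rho(x)$ and, on the set $\{q>0\}$, which
carries $\mu$,
\begin{equation*}
  \ell^\phi(\xi)=\frac{\adet_\alpha J^\phi(\xi)}{\adet_\alpha J(\xi)}\
  \prod_{x\in\xi}\frac{\rho(\phi^{-1}x)}{\rho(x)}\,
  |\Jac\phi^{-1}(x)|.
\end{equation*}

\begin{Theorem}\label{thm:qi}
  Under Hypothesis~\ref{hyp:K},
  $\phi^*\mu_{\alpha,K,\lambda}=\mu_{\alpha,K^\phi,\lambda_\phi}$. If
  $\phi(\Lambda)=\Lambda$, the Lebesgue decomposition of $\phi^*\mu$
  with respect to $\mu$ is
  \begin{equation*}
    \phi^*\mu=\ell^\phi\,\mu+\car_{\{q=0\}}\,\phi^*\mu .
  \end{equation*}
  Hence $\phi^*\mu\ll\mu$ if and only if $q\circ\phi>0$ $\mu$-almost
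  surely, and the density is then~$\ell^\phi$.
\end{Theorem}
\begin{proof}
  The unitary map $g\mapsto g\circ\phi$ from $L^2(\lambda_\phi)$ onto
  $L^2(\lambda)$ carries $K^\phi[1-e^{-f}]$ to
  $K[1-e^{-f\circ\phi}]$, so \eqref{eq:laplace} gives the first
  claim. By \eqref{eq:janossy}, $\mu=Z^{-1}q\,L_m$. A change of
  variables in each $\Lambda^n$ gives $\phi^*\mu=Z^{-1}q^\phi L_m$,
  where $q^\phi(\xi)=q(\phi^{-1}\xi)\prod_{x\in\xi}|\Jac\phi^{-1}(x)|$.
  On $\{q>0\}$ we have $q^\phi=\ell^\phi q$.
\end{proof}

The condition holds for all $\phi$ preserving $\Lambda$ if, on each
$\Lambda^n$, $q$ is either positive almost everywhere or zero almost
everywhere. The density $\ell^\phi$ is that of \cite[Theorem~8]{CD},
with the Jacobian corrected as in \cite{DFPT}. Both papers compute it
in a compact window. For infinite configurations the two determinants
are not defined, and we make no claim of absolute continuity.

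\begin{Remark}\label{rem:qi}
  The condition on $q$ is missing from \cite{CD,DFPT} and cannot be
  omitted. Take $E=\R$, $\rho=1$, $\Lambda=[-1,4]$ and
  $K(x,y)=\psi(x)\psi(y)/2$, where $\psi$ is smooth, supported in
  $[0,1]$ and of norm one in $L^2$. The process is nonempty with
  positive probability and all its atoms lie in $[0,1]$. If $\phi$ is
  supported in $\Lambda$ and maps $[0,1]$ onto $[2,3]$, then
  $\phi^*\mu$ is not absolutely continuous with respect to $\mu$.
\end{Remark}

\section{Integration by parts formula}\label{sec:ibp}
Let $v$ be a smooth vector field on $E$ with compact support, whose
flow $(\phi_t)$ satisfies $\phi_t(\Lambda)=\Lambda$ for all $t$. This
is so for every compact set $\Lambda$ containing the support of
$v$. For a function $F$ on $\chi_\Lambda$, we write
\begin{equation*}
  \nabla_vF(\xi)=\frac{\mathrm d}{\mathrm dt}F(\phi_t\xi)\Big|_{t=0}
\end{equation*}
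when this derivative exists. The algebra $\FC$ of cylindrical
functions consists of the maps
$F(\xi)=f(\int h_1\dd\xi,\dots,\int h_N\dd\xi)$ with
$f\in C_b^\infty(\R^N)$ and $h_i\in C^\infty(E)$. Such a function is
bounded, it is smooth on each $E^n$, and
$\nabla_vF(\xi)=\sum_{x\in\xi}\nabla_xF(\xi)\cdot v(x)$ is at most a
constant times $|\xi|$ in absolute value.

\subsection{Determinantal and permanental point processes}
We need one assumption on $\rho$ and one on $D$.

\begin{hyp}\label{hyp:rho}
  The density $\rho$ belongs to $W^{1,1}_{\mathrm{loc}}(E)$, and
  $\beta=\car_{\{\rho>0\}}\nabla\rho/\rho$ satisfies
  $\int_\Lambda|\beta(x)|\,K(x,x)\dd\lambda(x)<\infty$.
\end{hyp}

\begin{hyp}\label{hyp:D}
  The derivative $\nabla_vD$ exists at every $\xi\in\chi_\Lambda$. It
  is bounded on each set $\{|\xi|=n\}$ and is $L_\lambda$-integrable.
\end{hyp}

The potential energy is $U=-\log D$. Thus $\nabla_vU=-\nabla_vD/D$
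where $D>0$, and we put $\nabla_vU=0$ elsewhere. We also set
\begin{equation*}
  B_v(\xi)=\sum_{x\in\xi}\bigl(\beta(x)\cdot v(x)+\divergence v(x)\bigr).
\end{equation*}

Both assumptions follow from those of \cite{CD}. Hypothesis~2 there
has $|\beta|^2$ in place of $|\beta|$, and $K(x,x)\dd\lambda(x)$ is a
finite measure on $\Lambda$. Hypothesis~3 there (for $\alpha=-1$) and
Hypothesis~4 (for $\alpha=1$) require $U$ to be differentiable, with
$|\nabla_vU(\xi)|\le u_{|\xi|}/D(\xi)$ and $\sum u_nr^n/n!<\infty$ for
all $r>0$. This gives $|\nabla_vD(\xi)|\le u_{|\xi|}$, and so
$\int|\nabla_vD|\dd L_\lambda\le\sum u_n\lambda(\Lambda)^n/n!<\infty$.

Our only tool is the identity $\int\divergence(gwV)=0$, which we state
with the little regularity at our disposal.

\begin{Lemma}\label{lem:div}
  Let $V$ be a smooth complete vector field on an open set
  $\Omega\subset\R^N$, whose flow $(\Phi_t)$ preserves a relatively
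  compact Borel subset $Q$ of $\Omega$. Let $g:Q\to[0,\infty)$ be
  measurable, and suppose that
  $\partial g=\frac{\mathrm d}{\mathrm dt}g\circ\Phi_t|_{t=0}$ exists
  everywhere on $Q$ and is bounded. If
  $w\in W^{1,1}_{\mathrm{loc}}(\Omega)$ and $g\divergence(wV)$ is
  integrable on $Q$, then
  \begin{equation*}
    \int_Q\bigl(w\,\partial g+g\divergence(wV)\bigr)\dd x=0 .
  \end{equation*}
\end{Lemma}
\begin{proof}
  We may take $g$ bounded: replace it by $g/(1+\varepsilon g)$, whose
  derivative is $\partial g/(1+\varepsilon g)^2$, and let
  $\varepsilon\downarrow0$ by dominated convergence. The integral is
  then continuous in $w\in W^{1,1}_{\mathrm{loc}}$, so we may take $w$
  smooth. Now $\int_Q(gw)(\Phi_tx)\Jac\Phi_t(x)\dd x$ does not depend
  on $t$, and the $t$-derivative of its integrand is bounded for
  $x\in Q$ and $|t|\le1$. Differentiate at $t=0$.
\end{proof}

The next statement is Theorem~10 of \cite{CD} when $\alpha=-1$, and
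Theorem~14 of that paper when $\alpha=1$.

\begin{Theorem}\label{thm:main}
  Let $\alpha\in\Adm$ and assume Hypotheses~\ref{hyp:K}, \ref{hyp:rho}
  and~\ref{hyp:D}. Then $B_v$ and $\nabla_vU$ are $\mu$-integrable
  and, for all $F,G\in\FC$,
  \begin{equation}\label{eq:ibp}
    \E[G\,\nabla_vF]=-\E[F\,\nabla_vG]+\E\bigl[FG\,(\nabla_vU-B_v)\bigr].
  \end{equation}
\end{Theorem}
\begin{proof}
  The functions $\nabla_vF$ and $\nabla_vG$ are integrable because
  $\E|\xi|<\infty$. So are $B_v$ and $\nabla_vU$, because
  \begin{equation*}
    \E|B_v|\le\int_\Lambda|\beta\cdot v+\divergence v|\,K(x,x)\dd\lambda,
    \qquad \E|\nabla_vU|\le\frac1Z\int|\nabla_vD|\dd L_\lambda .
  \end{equation*}
  Put $H=FG$ and fix $n\ge1$. Let $Q\subset E^n$ be the set of
  $n$-tuples of distinct points of $\Lambda$, and define on $E^n$
  \begin{equation*}
    V=(v(x_1),\dots,v(x_n)),\qquad w=H\,\rho(x_1)\cdots\rho(x_n).
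  \end{equation*}
  The gradient of a Sobolev function vanishes almost everywhere on its
  zero set \cite[Lemma~7.7]{GT}. Hence $\nabla\rho=\beta\rho$, and
  \begin{equation*}
    \divergence(wV)=(\nabla_vH+HB_v)\,\rho(x_1)\cdots\rho(x_n).
  \end{equation*}
  By \eqref{eq:janossy} and the integrability just noted,
  Lemma~\ref{lem:div} applies to $g=D$ and gives
  \begin{equation}\label{eq:n}
    \int_{\Lambda^n}\bigl(H\,\nabla_vD+D\,(\nabla_vH+HB_v)\bigr)
    \dd\lambda^{\otimes n}=0 .
  \end{equation}
  If $D(\xi)=0$, then $t\mapsto D(\phi_t\xi)$ has a minimum at $0$ and
  $\nabla_vD(\xi)=0$. Therefore $\nabla_vD=-D\,\nabla_vU$
  everywhere. Divide \eqref{eq:n} by $Z\,n!$ and sum over $n$, the
  term $n=0$ being zero. We get
  $\E[\nabla_vH+H(B_v-\nabla_vU)]=0$, which is \eqref{eq:ibp}.
\end{proof}

The same proof applies to the test functions of \cite{DFPT}, for which
the sum over $n$ is finite.

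\begin{Remark}\label{rem:corr}
  In \cite{CD} the formula is printed with $+B_v$ and with no relation
  between $v$ and $\Lambda$. To see that both points need correcting,
  take $\alpha=-1$, $E=\R$, $\rho=1$, $\Lambda=[0,1]$, $J(x,y)=e^{xy}$
  and $K=J(I+J)^{-1}$ on $L^2(\Lambda)$. Write $j(x)=J(x,x)$. Let
  $G=1$, and let $F=\car_{\{|\xi|=1\}}$, which is cylindrical on
  $\chi_\Lambda$. Then \eqref{eq:ibp} reads $\int_0^1(jv)'\dd x=0$.
  This is false for a field with $v(0)=0$ and $v(1)=1$. With $+B_v$,
  the formula would give $\int_0^1j'v\dd x=0$ for all $v$ supported in
  $(0,1)$, which is false too.
\end{Remark}

\subsection{$\alpha$-determinantal and $\alpha$-permanental point
  processes}
Theorem~\ref{thm:main} already covers these processes. However,
Theorem~12 and Corollary~2 of \cite{CD} regard them as superpositions
and put the hypotheses on one layer. That form follows at once.

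Let $s\ge2$ and let $\xi_1,\dots,\xi_s$ be independent with law
$\mu$. By \eqref{eq:laplace}, their union $\omega$ has law
$\mu_{\alpha/s,\,sK_\Lambda,\,\lambda}$. Let $j_k$ be the Janossy
density of the union of $k$ layers, and put
$R(\eta,\omega)=j_1(\eta)\,j_{s-1}(\omega\setminus\eta)/j_s(\omega)$.

\begin{Corollary}
  Under the hypotheses of Theorem~\ref{thm:main}, formula
  \eqref{eq:ibp} holds for $\mu_{\alpha/s,\,sK_\Lambda,\,\lambda}$
  once $W=\nabla_vU-B_v$ is replaced by
  $s\sum_{\eta\subset\omega}W(\eta)R(\eta,\omega)$.
\end{Corollary}
\begin{proof}
  Let $H=FG$. When the other layers are fixed, $H(\omega)$ is a
  cylindrical function of $\xi_k$. Apply Theorem~\ref{thm:main} to
  each layer and add, to get
  $\E[\nabla_vH(\omega)]=s\,\E[H(\omega)W(\xi_1)]$. By the definition
  of $L_\lambda$, for measurable $g\ge0$,
  \begin{equation*}
    \iint g(\eta,\zeta)\dd L_\lambda(\eta)\dd L_\lambda(\zeta)
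    =\int\sum_{\eta\subset\omega}g(\eta,\omega\setminus\eta)
    \dd L_\lambda(\omega).
  \end{equation*}
  Hence $R(\eta,\omega)$ is the probability that $\xi_1=\eta$ given
  $\omega$, and it remains to condition on $\omega$.
\end{proof}

The expression of $R$ in \cite{CD} carries an extra binomial
coefficient. It has to be dropped, since
$\sum_{\eta\subset\omega}R(\eta,\omega)=1$.

\subsection{Differentiable kernels}
We now check Hypothesis~\ref{hyp:D} for $C^1$ kernels. In
\cite[Theorems~9 and~13]{CD}, $\nabla_vD$ is bounded uniformly on
$\Lambda^n$, and for permanents such a bound grows too fast with
$n$. We compare $\nabla_vD$ instead with the values of $D$ at
configurations having one atom less. For $\alpha=\pm1$ the inequality
below is classical (see \cite{MN} for permanents). The Gaussian
representation and the colouring identity used in its proof are also
known; see \cite{ST,MM,Frenkel}.

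\begin{Lemma}\label{lem:cof}
  Let $\alpha\in\Adm$ and let $A$ be a positive semidefinite Hermitian
  matrix, real unless $1/\alpha$ is an integer. Let
  $C_{ij}=\partial\adet_\alpha A/\partial a_{ij}$, all entries being
  treated as independent variables. Then $C_{ii}$ is the
  $\alpha$-determinant of $A$ without its $i$-th row and column, and
  \begin{equation*}
    |C_{ij}|\le C_{ii}+C_{jj}\qquad\text{for all }i,j.
  \end{equation*}
\end{Lemma}
\begin{proof}
  The value of $C_{ii}$ is read from the definition. For $\alpha=-1$,
  $(C_{ji})$ is the adjugate of $A$. It is positive semidefinite,
  whence the inequality.

  For $\alpha=1$ or $2$, let $X$ be a centered Gaussian vector with
  $\E[X_i\overline{X_j}]=a_{ij}$, circular complex if $\alpha=1$ and
  real if $\alpha=2$. Put $Y_i=\prod_{k\ne i}X_k$. Wick's formula
  gives $\adet_\alpha A=\E\prod_k|X_k|^2$, and
  \begin{equation*}
    C_{ii}=\E|Y_i|^2,\qquad
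    C_{ij}=\alpha\,\E[Y_i\overline{Y_j}]\quad(i\ne j).
  \end{equation*}
  Indeed, for $\alpha=1$ both sides of the last identity are the
  permanent of $A$ without row $i$ and column $j$. For $\alpha=2$,
  differentiate $\adet_2A=\E\prod_kX_k^2$ with respect to the common
  value $a_{ij}=a_{ji}$. The left side gives $2C_{ij}$. The sum over
  pairings on the right gives $4\,\E[Y_iY_j]$, as there are four ways
  to pair a factor $X_i$ with a factor $X_j$. In both cases the
  inequality follows from $2|Y_iY_j|\le|Y_i|^2+|Y_j|^2$.

  In general $\alpha=a/s$ with $a\in\{-1,1,2\}$, and $a=2$ is needed
  only for real $A$. For a colouring
  $c:\{1,\dots,n\}\to\{1,\dots,s\}$, the matrix
  $A^c=(a_{ij}\car_{\{c(i)=c(j)\}})$ is positive semidefinite. A
  permutation $\sigma$ preserves exactly $s^{\nu(\sigma)}$ colourings,
  so $\adet_{a/s}A=s^{-n}\sum_c\adet_aA^c$. Thus $C_{ij}$ is the
  average over $c$ of $\car_{\{c(i)=c(j)\}}C^c_{ij}$, where the
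  $C^c_{ij}$ are the partial derivatives of $\adet_a$ at $A^c$. The
  inequality passes to this average.
\end{proof}

\begin{Theorem}\label{thm:C1}
  Let $\alpha\in\Adm$ and assume Hypothesis~\ref{hyp:K}. Suppose that
  $J$ has a positive semidefinite kernel which extends to a $C^1$
  function near $\Lambda\times\Lambda$. Then Hypothesis~\ref{hyp:D}
  holds.
\end{Theorem}
\begin{proof}
  On each $\Lambda^n$ the function $D$ is $C^1$, so $\nabla_vD$ exists
  and is bounded. Let $M$ be the maximum of
  $|v(x)\cdot\nabla_xJ(x,y)+v(y)\cdot\nabla_yJ(x,y)|$ on
  $\Lambda\times\Lambda$. The chain rule and Lemma~\ref{lem:cof},
  applied to $A=J(\xi)$, give
  \begin{equation*}
    |\nabla_vD(\xi)|\le M\sum_{i,j}|C_{ij}|
    \le2M\,|\xi|\sum_{x\in\xi}D(\xi\setminus\{x\}).
  \end{equation*}
  Consequently,
  \begin{align*}
    \int|\nabla_vD|\dd L_\lambda
    &\le2M\lambda(\Lambda)\sum_{n\ge1}\frac{n}{(n-1)!}
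    \int_{\Lambda^{n-1}}D\dd\lambda^{\otimes(n-1)}\\
    &=2M\lambda(\Lambda)\,Z\,(1+\E|\xi|)<\infty.\qedhere
  \end{align*}
\end{proof}

\subsection{Consequences}
The usual application of \eqref{eq:ibp} is the closability of the form
$\mathcal E(F,F)=\E\sum_{x\in\xi}|\nabla_xF(\xi)|^2$; see
\cite{Yoo,CD,DFPT}. A truncation which is standard for differentiable
measures (see \cite{Bog}) shows that an integrable weight is enough
for this.

\begin{Corollary}
  Suppose that $\lambda(\partial\Lambda)=0$, and that the hypotheses
  of Theorem~\ref{thm:main} hold for every $v$ supported in the
  interior of $\Lambda$. Then $(\mathcal E,\FC)$ is closable in
  $L^2(\mu)$.
\end{Corollary}
\begin{proof}
  Let $F_k\in\FC$ tend to $0$ in $L^2(\mu)$, and suppose that
  $\E\sum_{x\in\xi}|\nabla_xF_k(\xi)-\Gamma(x,\xi)|^2\to0$. By the
  Cauchy--Schwarz inequality, $\nabla_vF_k$ tends in $L^1(\mu)$ to
  $\Gamma_v=\sum_{x\in\xi}\Gamma(x,\xi)\cdot v(x)$. Formula
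  \eqref{eq:ibp} for $\sin F_k$ and $G$ reads
  \begin{equation*}
    \E[G\cos(F_k)\,\nabla_vF_k]
    =\E\bigl[\sin(F_k)\,\bigl(G(\nabla_vU-B_v)-\nabla_vG\bigr)\bigr].
  \end{equation*}
  Dominated convergence gives $\E[G\,\Gamma_v]=0$. The algebra $\FC$
  contains the constants and generates the $\sigma$-field of
  $\chi_\Lambda$, so $\Gamma_v=0$ almost surely. Let $v$ run over a
  countable set which is uniformly dense among the fields supported in
  the interior of $\Lambda$. Almost surely no atom lies on
  $\partial\Lambda$, and therefore $\Gamma=0$.
\end{proof}

\end{document}
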